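\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newcommand{\wl}{w_{\Lambda}}
\newcommand{\Ol}{\Omega_{\Lambda}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}

\begin{document}

\title{Phantom crossing and statefinder diagnostic for new holographic dark energy with arbitrary entropy in a non-flat universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holographic dark energy with the Granda--Oliveros cut-off $L^{-2}=\alpha H^2+\beta\dot H$ is studied in a non-flat universe for an arbitrary entropy--area relation $S(A)$. For $\beta>0$ and solutions that reach back through the radiation era, we prove that dark energy can leave the phantom phase only at a local maximum of $S/A^2$, and that the Friedmann equation does not determine the future beyond the exit. The only exception is a closed universe with $\Omega_k\le-\frac34\Omega_m$, and the constant $\frac34$ is optimal. This excludes a crossing from below for the Barrow, Tsallis, Kaniadakis, R\'enyi and Sharma--Mittal entropies at once. We also derive a sharp bound on the equation of state, a sharp limit on the past extent of solutions that evade the theorem, and a wedge of the $q-r$ plane in which only an extremum of $S/A^2$ can cause a crossing. Finally, an expansion history with an apparent crossing from below is produced by some entropy with non-increasing $S/A^2$ if and only if a large enough part of the apparent matter is holographic. For the central DESI DR2 fits the threshold is 4--6 per cent.
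\end{abstract}

\section{Introduction}

Type Ia supernovae established that the cosmic expansion is speeding up \citep{riess,perl}. In general relativity this requires dark energy (DE), for which a cosmological constant is the minimal choice. The DESI DR2 baryon acoustic oscillations, combined with CMB and supernova data, favour an evolving DE instead. Its fitted equation of state (EoS) lies below $-1$ in the past and above $-1$ today \citep{desi}. We call such a passage a crossing \emph{from below}.

Holographic DE (HDE) ties the DE density to an infrared length $L$ \citep{cohen,li}. \citet{go} (GO) built this length from $H$ and $\dot H$, so that no knowledge of the future is needed. The resulting ``new HDE'' was solved with spatial curvature by \citet{karami} and fitted to data by \citet{wang}. \citet{malek} plotted its evolution for several parameter values near that fit and found a crossing from above.

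The area law has since been replaced by many generalized entropies, and the GO model has been examined for one entropy after another \citep{oliveros,chen,kruglov}. The closest work is that of \citet{sharma}, who treat the new Tsallis entropy in a non-flat universe. They find a singularity at the minimum of the density, and an effective EoS that crosses $-1$ from below. Their holographic density contains a matter-like part, so an effective EoS must be distinguished from the true one. An entropy-independent result is known for a different cut-off, the future event horizon, in flat space. There \citet{yero} showed that the only possible crossing is from above if $S/A^2$ decreases. We borrow his separation of crossings into those caused by the cut-off and those caused by the entropy. We know of no such theorem for the GO cut-off, whose dynamics depends on two free coefficients.

DE models with equal Hubble and deceleration parameters can be told apart by the statefinder pair \citep{sahni,alam},
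\begin{equation}
r=\frac{\dddot a}{aH^3},\qquad s=\frac{r-1}{3(q-1/2)} .
\end{equation}
The definition of $s$ is often modified in curved space, so we state our results in terms of $q$ and $r$.

In this paper we determine which phantom crossings the non-flat GO model allows when the entropy is left free. Section 2 sets up the model and derives the identities that we need. Section 3 contains the results, their proofs and the comparison with DESI. Section 4 concludes.

\section{New HDE model with a general entropy}

The holographic density is $\rho_\Lambda\propto S/L^4$, where $S$ is a function of $A=4\pi L^2$. We write it as
\begin{equation}
y\equiv\frac{\rho_\Lambda}{3M_p^2}=F(u),\qquad u\equiv L^{-2}=\alpha H^2+\beta\dot H .
\end{equation}
Here $F\propto S/A^2$ is any positive $C^1$ function on an open interval of positive $u$, and $F_u=dF/du$. The original model is $F(u)=u$. Unless stated otherwise we take $\beta>0$, the sign adopted by \citet{go}.

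With $\sigma=d\ln S/d\ln A$ we have $uF_u/F=2-\sigma$. Thus $F_u\ge0$ means that $S$ grows no faster than $A^2$. Let $X$ be a positive multiple of $A$. None of the following entropies gives $F$ a local maximum.
\begin{itemize}
\item The area law and the Barrow and Tsallis forms, $S\propto X^\delta$ with $\delta\neq2$, have constant $\sigma\neq2$. (The case $\delta=2$ is a cosmological constant.)
\item The R\'enyi form $\ln(1+X)$ and the Kruglov form $X/(1+X^2)$ have $\sigma<1$.
\item The Kaniadakis form $\sinh X$ and the new Tsallis form $e^X-1$ have $\sigma=X\coth X$ and $\sigma=X/(1-e^{-X})$. Both increase strictly, so the only critical point of $F$ is a minimum.
\item The Sharma--Mittal form $[(1+X)^p-1]/p$ has $\sigma\le1$ for $p\le1$. For $p>1$ it has $\sigma=p(1-\zeta)/(1-\zeta^p)$ with $\zeta=1/(1+X)$, which increases strictly with $X$ because $\zeta^p$ is convex.
\end{itemize}

Consider an expanding Friedmann--Robertson--Walker universe in which matter, radiation and DE are separately conserved. Put $h=H^2$ and $x=\ln a$, with $a=1$ today, and let a prime denote $d/dx$. The Friedmann equation is
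\begin{equation}\label{fried}
h=B+y=B+F\big(\alpha h+\tfrac12\beta h'\big),\qquad B=\sum_{j=2}^4B_j,\quad B_j=b_ja^{-j}.
\end{equation}
The terms $B_2=-k/a^2$, $B_3>0$ and $B_4\ge0$ represent curvature, matter and radiation. The fractions $\Omega_k=B_2/h$, $\Omega_m=B_3/h$ and $\Ol=y/h$ depend on time, and $\Omega_k<0$ in a closed universe. A solution is a positive $C^2$ function $h(x)$ that satisfies Eq.~(\ref{fried}). We call it \emph{hot} if $b_4>0$ and it exists for all sufficiently small $a$.

Conservation of DE gives the EoS parameter through
\begin{equation}\label{eos}
-3(1+\wl)\,y=y'=F_u\,u' .
\end{equation}
The phantom phase is therefore the phase in which $y$ grows. For $\beta\ne0$ define
\begin{equation}
n=\frac{2\alpha}{\beta},\qquad v=\frac{2u}{\beta}=h'+nh .
\end{equation}
Inserting $h=B+y$ and then differentiating, we get
\begin{align}
y'+ny&=v-P, & P&=B'+nB=\sum_j(n-j)B_j,\label{first}\\
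y''+ny'&=v'+J, & J&=-P'=\sum_j j(n-j)B_j.\label{second}
\end{align}
The entropy appears in neither $P$ nor $J$. This is what makes general statements possible.

The deceleration and statefinder parameters are
\begin{equation}
q=-1-\frac{h'}{2h},\qquad r=1+\frac{h''+3h'}{2h},
\end{equation}
so that
\begin{equation}\label{kin}
v=h\,[\,n-2(1+q)\,],\qquad v'=2h\,[\,r-1-(n-3)(1+q)\,].
\end{equation}

A hot solution with $\beta>0$ must have
\begin{equation}\label{n4}
n\ge4 .
\end{equation}
Indeed, $(a^nh)'=a^nv>0$, so $a^nh$ is bounded as $a\to0$, whereas $h>B\sim b_4a^{-4}$. For the area law this is the familiar positivity of the radiation-era DE fraction $\alpha-2\beta$ \citep{mano,sharma}.

Curvature enters our results through the condition
\begin{equation}\label{C}
3\Omega_m+4\Omega_k>0 .
\end{equation}
It always holds in flat and open universes. In a closed universe it holds for $a<a_k\equiv3b_3/(4k)$, and $a_k>20$ if $\Omega_{m0}=0.3$ and $|\Omega_{k0}|\le0.01$. If it holds at one epoch, it holds at all earlier ones. It implies $B>0$ and $B'<0$, and for $n\ge4$ it gives
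\begin{equation}\label{Jpos}
J=3B_3+4B_2-(n-4)B'>0 .
\end{equation}

For comparison with observation we use the flat fits $\tilde w(a)=w_0+w_a(1-a)$ of \citet{desi} to DESI DR2, CMB and supernova data. The central values of $(\tilde\Omega_{m0},w_0,w_a)$ are $(0.3114,-0.838,-0.62)$ with Pantheon+, $(0.3275,-0.667,-1.09)$ with Union3 and $(0.3191,-0.752,-0.86)$ with DESY5. A tilde marks a quantity inferred from the expansion history, which need not equal the true one.

\section{Analytical results}

We treat in turn the EoS parameter, the Hubble parameter and the statefinder, and then turn to the observed expansion history.

\result{1} \emph{Let $\beta>0$ and let $F$ be arbitrary. Suppose that $\wl(x_1)<-1<\wl(x_2)$ with $x_1<x_2$, and that $J>0$ on $[x_1,x_2]$. The last condition is automatic for a hot solution that obeys (\ref{C}) at $x_2$.}

\emph{(a) The function $F$ has a local maximum at $u(x)$ for some $x\in(x_1,x_2)$.}

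\emph{(b) Let $x_c$ be the last zero of $1+\wl$ before $x_2$. Equation (\ref{fried}) has a one-parameter family of distinct $C^1$ solutions that coincide with the given one for $x\le x_c$. If $0<3\Ol\wl'<J/h$ at $x_c$, they are $C^2$ and so share the values of $q$ and $r$ at $x_c$.}

\medskip
To prove (a), note that $y'(x_1)>0>y'(x_2)$. Hence $y$ attains its maximum over $[x_1,x_2]$ at an interior point, where $y'=0$ and $y''\le0$. Equation (\ref{second}) gives $v'=y''-J<0$ there. Thus $u$ can replace $x$ as a local coordinate, and the maximum of $y=F(u)$ is a local maximum of $F$.

To prove (b), measure $x$ from $x_c$. Choose a small $\delta>0$ such that $y'<0$ on $(0,\delta]$ and $J>0$ on $[0,\delta]$. We look for a solution that runs through the same values of $u$ and $y$ with a delay,
\[
\hat y(x)=y(\phi(x)),\qquad \hat v(x)=v(\phi(x)),\qquad 0<\phi(x)<x .
\]
The relation $\hat y=F(\beta\hat v/2)$ then holds automatically. So $\hat h=B+\hat y$ solves Eq.~(\ref{fried}) if and only if $\hat y'+n\hat y=\hat v-P$. Using Eq.~(\ref{first}) at the point $\phi$, this becomes
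\begin{equation}\label{phi}
\phi'=1-\frac{1}{|y'(\phi)|}\int_\phi^xJ(\xi)\,d\xi .
\end{equation}
The right side is $C^1$ for $\phi>0$, and $\phi=x$ is a solution.

Choose any $\phi(\delta)\in[\delta/2,\delta)$ and integrate towards smaller $x$. Uniqueness keeps $\phi<x$. Also, $\phi$ cannot tend to zero at a positive $x$. Near such a point we would have $\phi'<0$, so $\phi$ would rise as $x$ decreases. Hence $\phi$ exists on $(0,\delta]$, with $0<\phi<x$. As $x\to0$ we have $\hat y\to y(0)$ and $\hat y'=y'(\phi)+\int_\phi^xJ\to0$. The new solution thus joins the old one with continuous $h$ and $h'$. Different values of $\phi(\delta)$ give different values of $\hat y(\delta)$.

The extra hypothesis in (b) says that $0<-y''(0)<J(0)$. For small $\delta$ there are then positive constants with
\[
J_-\le J\le J_+,\qquad c_-\phi\le|y'(\phi)|\le c_+\phi,\qquad \mu\equiv J_-/c_+>1 .
\]
By Eq.~(\ref{phi}) the delay $D=x-\phi$ obeys $D'\ge\mu D/x$. Therefore
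\[
D(x)\le D(\delta)(x/\delta)^\mu\le\tfrac12x\,(x/\delta)^{\mu-1}.
\]
It follows that $\phi\ge x/2$ and that $0<D'\le2J_+D/(c_-x)\to0$ as $x\to0$. So $\phi$, extended by $\phi=x$ for $x\le0$, is $C^1$. Then $\hat h'=v\circ\phi-n\hat h$ is $C^1$, which completes the proof.

In the generic case the point $x_c$ is a folded node, in the terminology of implicit differential equations \citep{davydov}. The argument above needs no genericity. By part (a), no entropy listed in Section 2 allows a crossing from below while $J>0$. By part (b), an entropy designed to allow one does so at the cost of determinism.

When $S/A^2$ is non-increasing, the conclusion becomes quantitative and covers both signs of $\beta$.

\result{2} \emph{Let $F_u\ge0$, and consider a hot solution at an epoch $a$ at which (\ref{C}) holds. If $\beta>0$ and $\wl(a_1)<-1$ for some $a_1<a$, then, with $\eta=a_1/a$,}
\begin{equation}\label{bound}
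3\Ol(1+\wl)<-(1-\eta)\,[\,3\Omega_m+2(1+\eta)\Omega_k\,]<0
\end{equation}
\emph{at the epoch $a$. The first inequality is sharp. If $\beta\le0$ and the universe accelerates at some time, then $\wl(a)\ge-1$.}

\medskip
Let $\beta>0$. As long as $y'>0$, Eq.~(\ref{eos}) forces $u'>0$. Equation (\ref{second}) then gives
\[
(a^ny')'>a^nJ=-(a^nB')'>0 .
\]
Hence $y'$ cannot return to zero. We integrate from $a_1$ and use $n\ge4$ and $B'(a_1)<0$ to obtain
\[
y'(a)>-B'(a)+\eta^nB'(a_1)\ge-B'(a)+\eta^4B'(a_1)=3B_3(1-\eta)+2B_2(1-\eta^2).
\]
Radiation has cancelled exactly. Division by $-h$ gives (\ref{bound}).

For sharpness take $n=4$, a small $\epsilon>0$, and a value $y_1>0$ at $a_1$ with $4y_1+P(a_1)>0$. Define an increasing affine $F$ by
\[
v=4y_1+P(a_1)+\epsilon+\epsilon\,(y-y_1).
\]
Equation (\ref{first}) is then linear, with $y'(a_1)=\epsilon$ and $y''+(4-\epsilon)y'=J$. Since $J>0$, the function $y$ has a single minimum before $a$, equal to $y_1-O(\epsilon^2)$. So $y$ and $v$ stay positive throughout the past, and the solution is hot. As $\epsilon\to0$, the first inequality in (\ref{bound}) tends to an equality.

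Now let $\beta<0$, so that $v<0$. An epoch with $q<0$ implies $n<2$ by Eq.~(\ref{kin}). Under (\ref{C}) this gives
\[
J=-(2-n)(3B_3+2B_2)-3B_3-4(4-n)B_4<0 .
\]
Wherever $y'>0$ we have $u'>0$ and $v'<0$, so $(a^ny')'<0$. A phantom phase would therefore extend back to $a=0$, with $u$ and $y$ bounded. Equation (\ref{first}) would then give $y'\sim(4-n)B_4$, hence $y\to-\infty$ as $a\to0$, which is impossible.

Finally, for $\beta=0$ we have $(1-\alpha F_u)h'=B'<0$. So $h'$ never vanishes, and it is negative because $h\to\infty$ as $a\to0$. Thus $y'=\alpha F_uh'\le0$. This proves Result 2.

In a flat universe, a phantom epoch at redshift $z_1$ therefore implies
\begin{equation}
w_{\Lambda0}<-1-\frac{\Omega_{m0}}{\Omega_{\Lambda0}}\,\frac{z_1}{1+z_1}.
\end{equation}
For $\Omega_{m0}=0.3$ and $z_1=0.5$ this gives $w_{\Lambda0}<-1.14$.

The persistence of the phantom phase for $\beta>0$ used only $J>0$. It thus also covers late-time fits with $3<n<4$ and $k\le0$ in which radiation is omitted. The best fit used by \citet{malek} has $n=3.52$ and $\Omega_{k0}>0$. The crossing seen in their plots is consequently the only one, and changing $F$ to any other increasing function cannot reverse its direction.

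The constant in (\ref{C}) cannot be improved, even for the area law. Take $F(u)=u$, $\alpha=4/3$, $\beta=2/3$ and $k>0$. Equation (\ref{first}) reads $y'+y=-B_3-2B_2$, and its solutions are
\begin{equation}
a^3y=\tfrac12b_3-2ka+Ca^2,\qquad a^3y'=-\tfrac32b_3+4ka-Ca^2 .
\end{equation}
Let $2k^2/b_3<C<8k^2/(3b_3)$. Then $y>0$ for all $a$, and so is $h=B_4+\frac32B_3+3B_2+C/a$. The function $y'$ has two simple zeros, so this hot universe enters the phantom phase and leaves it again. As $C\to8k^2/(3b_3)$, the exit tends to $a_k$, where $\Omega_k=-\frac34\Omega_m$.

We turn to the Hubble parameter. One may try to evade Result 1 by giving up the early universe and choosing $n<3$. Suppose that a crossing from below occurs at $a_c$, with $\wl'>0$ and $F_u\ne0$. Then $u'=0$ and $y''=J<0$ there. In flat space without radiation this fixes $n$:
\begin{equation}\label{nc}
n=3-\kappa,\qquad \kappa=W\,\frac{\Ol}{\Omega_m}\bigg|_{a_c},\qquad W=\wl'(a_c).
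\end{equation}
Such a solution has only a short past.

\result{3} \emph{Let $\beta>0$ and $n<3$, and let such a crossing occur at $a_c$, with $y(a_c)=y_c$. At every $a<a_c$ at which the solution exists,}
\begin{equation}\label{life}
a^nB(a)<\bar a^{\,n}\,[B(\bar a)+y_c]
\end{equation}
\emph{holds with $\bar a=a_c$. If $F$ has no local minimum, it holds for all $\bar a\in[a,a_c]$. In flat space without radiation these statements give, respectively,}
\begin{align}
1+z&<1+z_{\rm any}\equiv(1+z_c)\,\Omega_m(a_c)^{-1/\kappa},\label{zany}\\
1+z&<1+z_*\equiv(1+z_c)\,(n/W)^{1/3}\,(3/n)^{1/\kappa}.\label{zstar}
\end{align}
\emph{Both limits are sharp.}

\medskip
Since $a^nh$ increases and $y>0$, we have $a^nB(a)<\bar a^{\,n}[B(\bar a)+y(\bar a)]$. This proves the first statement.

For the second we need $y\le y_c$ before the crossing. When $n<3$, the function $a^2J$ increases with $a$, so $J<0$ for all $a\le a_c$. If $y$ exceeded $y_c$ at an earlier time, it would have a local minimum between that time and $a_c$. There $v'=y''-J>0$, so $F$ would have a local minimum, contrary to assumption.

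For $B=B_3$, the choice $\bar a=a_c$ gives (\ref{zany}). The right side of (\ref{life}) is smallest at the point $\bar a_1$ where $\kappa B_3=ny_c$, that is, $(a_c/\bar a_1)^3=n/W$. This point precedes $a_c$ because $v(a_c)=(n-W)y_c>0$. The minimum equals $(3/n)\bar a_1^{\,n}B_3(\bar a_1)$, which gives (\ref{zstar}).

For sharpness we prescribe $v(x)$ and construct $F$. On $x\le x_c$ let $v_0=\max\{0,P+ny_c\}$. This function vanishes before $\bar a_1$ and has slope $-J$ afterwards. Approximate it uniformly by smooth functions $v>0$ such that
\[
0<v'<-J\ \text{ for }x<x_c,\qquad v(x_c)=v_0(x_c),\qquad v'(x_c)=0>v''(x_c).
\]
Solve the linear equation (\ref{first}) with $y(x_c)=y_c$. Then $y'(x_c)=0$, $y''(x_c)=J$ and $(a^ny')'=a^n(v'+J)<0$, so $y'>0$ before $x_c$. Where $y>0$, the pair $(u,y)$ defines a $C^1$ function $F$ with $F_u=y'/u'>0$. This derivative has the positive limit $y''/u''$ at $x_c$. Extending $F$ linearly continues the solution through the crossing.

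As $v\to v_0$, the solution tends locally uniformly to the one with $y=y_c$ on $[\bar a_1,a_c]$ and $h\propto a^{-n}$ earlier. That limit has $y>0$ for all $z<z_*$, so (\ref{zstar}) is sharp. If we drop the requirement $v'<-J$ and let $v\to0$ for $x<x_c$, the same construction saturates (\ref{zany}).

The statefinder expresses these restrictions in purely geometric terms.

\result{4} \emph{Consider a hot solution that accelerates at some time, for any $\alpha$, $\beta$ and $F$. If $\wl=-1$ at an epoch obeying (\ref{C}) and}
\begin{equation}\label{wedge}
-q\le r<2+q,
\end{equation}
\emph{then $F_u=0$ at that epoch. Moreover, if $\beta>0$ and $F_u\ge0$, every phantom epoch with $q\ge-1$ has $r>2+q$.}

\medskip
At $\wl=-1$ we have $h'=B'<0$, so $1+q>0$. Suppose that $F_u\neq0$. Then $u'=0$, which is impossible for $\beta=0$. For $\beta\ne0$, Eq.~(\ref{kin}) gives
\begin{equation}\label{line}
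r-1=(n-3)(1+q).
\end{equation}
We have seen that $n\ge4$ if $\beta>0$ and that $n<2$ if $\beta<0$. Either case contradicts (\ref{wedge}). For the last statement, a phantom epoch has $v'>0$, and so $r-1>(n-3)(1+q)\ge1+q$.

Equation (\ref{line}) shows that the statefinder at a crossing with $F_u\ne0$ measures $\alpha/\beta$, independently of the entropy and the curvature. The axis of the wedge (\ref{wedge}) is the flat $\Lambda$CDM line $r=1$.

Finally, we consider what is actually observed. The expansion history does not fix the split between matter and DE \citep{kunz}, and a non-phantom DE can appear phantom if the split is misjudged \citep{das}. Suppose that a history is given for $0<a\le1$ in the form
\begin{equation}\label{hist}
h=B_2+\tilde B_3+B_4+Y,\qquad \tilde B_3\propto a^{-3},\quad b_4>0 .
\end{equation}
The apparent DE density $Y>0$ is $C^2$ and defines $\tilde w$ by $Y'=-3(1+\tilde w)Y$. We assume that $Y$, $Y'$ and $Y''$ are $o(a^{-3})$ as $a\to0$, that $\tilde w>-1$ today, and that $\tilde w<-1$ at some earlier time. The DESI fits have these properties.

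Let the true matter density be $B_3=(1-f)\tilde B_3$, with (\ref{C}) holding today. Then $y=Y+f\tilde B_3$, so $f$ is the holographic fraction of the apparent matter.

\result{5} \emph{The history (\ref{hist}) solves Eq.~(\ref{fried}) for some $\alpha$, some $\beta>0$ and some $F$ with $F_u\ge0$ if and only if}
\begin{equation}\label{fmin}
f\ge f_{\min}\equiv\max_{a\le1}\left[-(1+\tilde w)\frac{Y}{\tilde B_3}\right].
\end{equation}
\emph{For $f<f_{\min}$, any realization with $\beta>0$ has a local maximum of $F$ and a non-unique future.}

\medskip
Positivity of $y$ as $a\to0$ requires $f\ge0$. Since $y'=Y'-3f\tilde B_3$, we then have $y'<0$ today. If $f<f_{\min}$, we also have $y'>0$ at an earlier time. Result 1 then gives the last statement, and Result 2 excludes $F_u\ge0$.

Conversely, let $f\ge f_{\min}$. Then $y>0$, $y'\le0$ and $h'=B'+y'<0$ for all $a\le1$. The ratios $-h'/h$ and $-h''/h'$ are continuous and tend to 4 as $a\to0$, so they are bounded. Choose $n$ above both bounds, and any $\beta>0$. Then $v>0$ and $v'<0$. Hence $y$ is a $C^1$ function of $u$ with $F_u=y'/u'\ge0$, which can be extended linearly a little below the present value of $u$. This is the required $F$.

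For a given entropy, the direction of an apparent crossing also has a simple rule. Take flat space, neglect radiation, and let $F_u>0$. Put $f=\alpha-\frac32\beta$ and assume $0<f<1$. This is the matter-like fraction of entropies that reduce to the area law at small $L$ \citep{sharma}. Then
\[
F(u)-u=(1-\alpha)Y-\tfrac12\beta Y' .
\]
Differentiating at $Y'=0$, where $u'=-3f\tilde B_3/F_u$, we find
\begin{equation}
\tilde w'=\frac{2f}{\beta}\,\frac{\tilde B_3}{Y}\left(\frac1{F_u}-1\right).
\end{equation}
For $Y>0$ the apparent crossing is thus from below where $F_u<1$, and from above where $F_u>1$. The new Tsallis density $F=u+b/2+b^2/(6u)+\cdots$, with $b>0$, has $F_u<1$. This agrees with the finding of \citet{sharma} that their effective crossing is due to the Tsallis deformation.

We now insert the DESI values. The crossing is at $a_c=1+(1+w_0)/w_a$, with slope $W=-w_aa_c$. Neglecting radiation at these redshifts,
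\[
\kappa=W\,\frac{1-\tilde\Omega_{m0}}{\tilde\Omega_{m0}}\,a_c^{3+3W}e^{-3w_a(1-a_c)} .
\]
With $\xi=1-a/a_c$, the bracket in (\ref{fmin}) equals $\kappa\,\xi(1-\xi)^{3+3W}e^{3W\xi}$. Its maximum is at $\xi=1/(2+\sqrt{4+3W})$. Table 1 lists the values of these closed formulas.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccccc}
\hline
Supernovae & $z_c$ & $W$ & $\kappa$ & $q_c$ & $r_c$ & $z_*$ & $z_{\rm any}$ & $f_{\min}$\\
\hline
Pantheon+ & 0.35 & 0.458 & 0.438 & $-0.23$ & 0.66 & 2.45 & 5.3 & 0.044\\
Union3 & 0.44 & 0.757 & 0.618 & $-0.17$ & 0.49 & 2.06 & 2.8 & 0.060\\
DESY5 & 0.41 & 0.612 & 0.530 & $-0.20$ & 0.57 & 2.23 & 3.6 & 0.053\\
\hline
\end{tabular}
\caption{Crossing data for the central DESI DR2 fits. The limits $z_*$ and $z_{\rm any}$ apply if the fitted crossing is the true one ($f=0$) and $F_u\neq0$ there. Observational errors are not propagated.}
\end{table}

All three crossings lie inside the wedge (\ref{wedge}). Suppose that they are crossings of the true $\wl$, with $\beta>0$. If $F_u\ne0$ at the crossing, the solution does not exist at $z=6$ for any entropy. For an increasing $F$ it does not exist at $z=2.5$. If instead the solution is hot, then $\kappa<1$ and Eq.~(\ref{Jpos}) show that the $C^2$ form of Result 1(b) applies.

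As apparent crossings, on the other hand, all three are realized on the Ricci line $\alpha=2\beta$ for every $f_{\min}\le f<1$. For $n=4$ we have $v=\tilde B_3+(1-3\tilde w)Y>0$. Since $\tilde w'>0$ and $0<1-3\tilde w<6.3$,
\[
v'=-3\tilde B_3-3Y[\tilde w'+(1+\tilde w)(1-3\tilde w)]<-3\tilde B_3(1-6.3f_{\min})<0 .
\]
Taking $\beta=2f$, we obtain the entropy in parametric form, with $a$ as the parameter:
\begin{equation}\label{entropy}
L^{-2}=f\,[\tilde B_3+(1-3\tilde w)Y],\qquad
\frac{S}{S_{\rm BH}}=\frac{F}{u}=\frac{f\tilde B_3+Y}{f\,[\tilde B_3+(1-3\tilde w)Y]} .
\end{equation}
It tends to the Bekenstein--Hawking value $S_{\rm BH}$ at small $L$, and it reproduces the fitted history exactly.

\section{Conclusion}

We have studied HDE with the GO cut-off in a non-flat universe without specifying the entropy. The findings are as follows.

\emph{i)} For $\beta>0$, a universe with a radiation era can leave the phantom phase only at a maximum of $S/A^2$, and its future is then not unique. The sole exception requires $\Omega_k\le-\frac34\Omega_m$, and this threshold is optimal. If $S/A^2$ is non-increasing, the EoS obeys the sharp bound (\ref{bound}). Choosing $2\alpha<3\beta$ permits a crossing from below, but the solution then ends in the past, within the sharp limits (\ref{zany}) and (\ref{zstar}).

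\emph{ii)} The statefinder at a crossing caused by the cut-off measures $\alpha/\beta$. In a hot accelerating universe obeying (\ref{C}) it never lies in the wedge $-q\le r<2+q$, which contains the central DESI crossings.

\emph{iii)} The DESI expansion histories are nevertheless exact solutions for the entropy (\ref{entropy}). For non-increasing $S/A^2$ they require that at least 4--6 per cent of the apparent matter be holographic. For the new Tsallis model, \citet{sharma} find that growth data with a CMB-normalized amplitude allow only about 3 per cent if this part does not cluster. We have not extended their bound to other entropies, but the comparison points to structure growth as the natural test.

These results concern the background, with separately conserved components and the standard Friedmann equation. They do not cover interactions, entropy-modified Friedmann equations \citep{luciano} or the extended cut-offs of \citet{chen}. For $\beta\le0$ and general non-monotonic $F$ we have proved only Result 4. Table 1 is not a likelihood analysis.

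Lastly, the GO model can be compared with HDE based on the event horizon. There a region in which $S$ grows faster than $A^2$ allows a crossing from below at an extremum of the horizon radius \citep{yero}. In a hot GO universe with $\beta>0$ that obeys (\ref{C}) this route is closed, because Eq.~(\ref{second}) fixes the direction of such a crossing whatever the growth rate of the entropy.

\end{document}
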